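# A short proof of the uniformity in $p$ of definably amenable radicals and dfg–fsg decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that, in a definable family of groups over $p$-adically closed fields, the definably amenable radical, a normal dfg component and the corresponding quotient maps can be defined by formulas independent of $p$. We give a short proof of all four of his theorems. The group theory is done in $\mathbb Q_p$ itself, and we only keep track of the lengths of formulas. Uniformity then reduces to two statements in dimension one, both proved with Puiseux series.

## 1. Introduction

We use the language of rings. A $p$-adically closed field is a model of $\mathrm{Th}(\mathbb Q_p)$. Definable sets are subsets of powers of the field, and parameters are allowed.

Two structure theorems are known for a group $G$ definable in such a field $M$.

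* Pillay, Yao and Zhang [PYZ] proved that a definably amenable $G$ has a *dfg–fsg decomposition*. This is a definable exact sequence $1\to H\to G\to C\to1$ in which $H$ has dfg and $C$ has fsg, that is, $C$ is definably compact. Such a kernel $H$ is a *normal dfg component*.
* Yao and Zhang [YZ] proved that every $G$ has a largest definable normal definably amenable subgroup $D(G)$. They also obtained a *definably amenable–semisimple decomposition* $1\to D(G)\to G\to S\to 1$, recalled in (F4) below.

Zhang [Z, Theorems 1–4] proved that these results are uniform in $p$. We reprove this in the following form.

**Theorem.** *Fix formulas defining a family of groups $G_a\subseteq M^n$. Here $M$ ranges over the $p$-adically closed fields for all $p$, and $a$ ranges over the tuples for which the formulas define a group. There are formulas, independent of $p$, $M$ and $a$, with the following properties.*

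**(A)** *A formula $\delta_D(x;a)$ defines $D(G_a)$.*

**(B)** *For a suitable tuple $b$, formulas with parameters $(a,b)$ define a definably amenable–semisimple decomposition of $G_a$. The tuple $b$ only specifies a Lie chart at the identity, and thus the atlas of its translates. If the $G_a$ are subgroups of $\mathrm{GL}_m$, no $b$ is needed.*

**(C)** *If $G_a$ is definably amenable, a formula $\delta_H(x;a)$ defines a normal dfg component $H_a$.*

**(D)** *If $G_a$ is definably amenable, then for a suitable tuple $b$, formulas with parameters $(a,b)$ define a dfg–fsg decomposition of $G_a$ with kernel $H_a$. If the $G_a$ are subgroups of $\mathrm{GL}_m$, there is also a dfg–fsg decomposition defined over $a$ alone.*

### What is new

The new contribution is the proof. There is also a small gain in (D): the kernel is $H_a$ itself, whereas [Z] obtains a finite extension of $H_a$.

The only earlier proof I know is that of [Z], which rebuilds much of the group theory in ultraproducts of $p$-adic fields. The proof below starts from the same fixed-prime structure theorems and replaces each of its main steps.

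| Step | In [Z] | Here |
|---|---|---|
| Uniform topology | Atlas templates, certificates and 1-h-minimality | One chart and an explicit exhaustion (Lemma 3.1) |
| One-dimensional subgroups | $\mu$-stabilizers, standard parts and relative quantifier elimination, in interpretable quotients over pseudo-local fields | One explicit stabilizer in an abelian group over $\mathbb Q_p$ (Proposition 4.1) |
| Quotients | A finite-to-one code, repaired using differentials and Schur's theorem | An exact code by Puiseux coefficients (Proposition 4.2) |
| The radical | Bounded conjugacy classes in semisimple groups | A short consequence of the proof of (C) |

Several ideas come from [Z]: chains with one-dimensional steps, the Puiseux extension, the finite set of limit points of an orbit, intersecting a family to remove parameters, and codes by echelon forms. Producing a subgroup from a curve at infinity is due to Peterzil and Steinhorn [PS], and in the $p$-adic case to Johnson and Yao [JY1]. Coding an orbit by definable types on it is due to Andújar Guerrero and Johnson [AGJ].

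## 2. Conventions and quoted results

### Complexity

Let $T$ be the set of sentences true in every $\mathbb Q_p$. One formula defines $\mathbb Z_p$ in all $\mathbb Q_p$ [CDLM]. Hence balls, closures, limits and derivatives are described by formulas independent of $p$. So is $\dim X$, the largest $k$ such that some projection of $X$ to $k$ coordinates has interior.

The *complexity* of a definable set in $\mathbb Q_p$ is the least length of a formula defining it, with arbitrary parameters. For maps and groups we use the graph of the map or of the multiplication. An object constructed from given data is **controlled** if its complexity is bounded by a function of the complexity of the data, the function being independent of $p$. For example, every linear subspace of $\mathbb Q_p^n$ is controlled in terms of $n$, since a basis can serve as parameters.

Up to renaming variables, there are finitely many formulas of each length. So objects of bounded complexity are instances of a single formula: an extra parameter selects the case, and tuples are padded with zeros.

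We use the compactness theorem in the following form. If every tuple in every model of $T$ satisfies one of the formulas $\theta_1,\theta_2,\dots$, then finitely many of these formulas suffice.

### Valued fields

A model of $T$ is a henselian field of characteristic $0$ whose value group is a $\mathbb Z$-group. It is either $p$-adically closed or of residue characteristic $0$. We need two classical facts about such fields.

**(V1)** A definable set has the same dimension as its Zariski closure [vdD2]. In particular, "finite" means "of dimension at most $0$", and the finite members of a definable family have bounded size.

**(V2)** An extension of such fields is elementary if the residue field extension is elementary and the least positive value is the same. This is the Ax–Kochen–Ershov principle [vdD3], together with model completeness of $\mathbb Z$-groups.

### Groups over a fixed prime

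Until the last step of Section 6, definable groups are over some $\mathbb Q_p$ unless stated otherwise. There, definably compact means compact. A subgroup $K\le G$ is *cocompact* if $G=EK$ for some compact $E$. None of the following facts asserts any uniformity in $p$.

**(F1)** A definable group $G\subseteq\mathbb Q_p^n$ is a $p$-adic Lie group with definable charts. There is a definable open $V_0\subseteq G$, with $\dim(G\setminus V_0)<\dim G$, whose analytic structure is that of a submanifold of $\mathbb Q_p^n$. Definable subgroups are closed, definable homomorphisms are analytic, and surjective ones are submersions [P, Lemma 3.8; SvdD]. The frontier $\overline X\setminus X$ of a nonempty definable set $X$ has smaller dimension than $X$ [CDL]; by charts, this also holds in definable groups. The field $\mathbb Q_p$ has definable Skolem functions [vdD1].

**(F2)** A definable group has dfg if and only if a definable subgroup of finite index maps definably, with finite kernel, onto a finite-index subgroup of $\mathbf H(\mathbb Q_p)$, where $\mathbf H$ is a connected split solvable algebraic group [PY; PYZ, Theorem 5.6]. In particular, infinite dfg groups are noncompact. Noncompact groups of dimension one have dfg [JY1, Lemma 6.10], and so do extensions of dfg groups by dfg groups [JY2, Lemma 2.3]. In a dfg group, the intersection of a definable family of finite-index subgroups has finite index [PYZ, Theorem 5.12].

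**(F3)** A *dfg component* is a definable dfg subgroup of maximal dimension. A definable dfg subgroup is a dfg component if and only if it is cocompact. If $G$ is definably amenable, then it has a normal dfg component, and all its dfg components are commensurable [PYZ, Theorems 8.8 and 8.18, Corollary 8.9].

**(F4)** Over any $p$-adically closed $M$, the radical $D(G)$ exists and $S=G/D(G)$ is a definable group. A definable finite-index subgroup of $S$ is definably isomorphic to a finite-index subgroup of $\mathbf S(M)$, with $\mathbf S$ connected semisimple, possibly trivial [YZ, Corollary 3.1.10 and Proposition 3.1.17].

**(F5)** For each fixed $p$, definable amenability, dfg and fsg are definable in families [YZ, Proposition 2.4.11; PYZ, Theorem 5.9; J].

**Lemma 2.1.** *Let $H$ be a dfg component of a definably amenable group $G$, and let $(K_b)$ be a definable family of cocompact subgroups of $G$. Then $H\cap\bigcap_bK_b$ has finite index in $H$.*

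*Proof.* By (F3), a dfg component of $K_b$ is cocompact in $K_b$, hence in $G$, and is therefore commensurable with $H$. So each $H\cap K_b$ has finite index in $H$. Apply the last sentence of (F2). ∎

## 3. Exhaustions and curves

**Lemma 3.1.** *Let $G\subseteq\mathbb Q_p^n$ be a definable group.*

*(a) $G$ has a controlled analytic chart at $1$. Hence it has a controlled neighbourhood basis at $1$, and its adjoint representation is controlled.*

*(b) $G$ is the union of compact open sets $E_t$, for $t\in\mathbb Q_p^\times$, which increase as $|t|$ decreases. They are defined from the parameters of $G$ by a formula depending only on the formulas for $G$.*

Every compact subset of $G$ then lies in some $E_t$. So compactness and cocompactness are first-order conditions, independently of $p$.

*Proof.* Call the topology induced from $\mathbb Q_p^n$ *ambient*. After removing the ambient closure of $G\setminus V_0$, we may assume that $V_0$ is open in $G$ for both topologies.

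(a) Pick $c\in V_0$. Some coordinate projection $\pi$ is a chart on the intersection of $G$ with a small ball around $c$. Then $x\mapsto\pi(cx)-\pi(c)$ is a chart at $1$.

(b) Call $x\in G$ *regular* if it has the same neighbourhoods in both topologies. Consider this condition on $g\in G$: left translation by $g$ maps the filter of ambient neighbourhoods of $x$ onto that of $gx$. When $gx\in V_0$, the condition is equivalent to regularity of $x$. So $x$ is regular if and only if the condition holds for all $g$ outside a set of dimension less than $\dim G$. This is first order.

Let $V\supseteq V_0$ be the ambient interior in $G$ of the set of regular points. It is open for both topologies, and they agree on it. Thus $V$ is locally compact, so its frontier $\partial V$ in $\mathbb Q_p^n$ is closed. The sets
$$V_t=\{x\in V:\ \|x\|\le|t|^{-1}\text{ and }\|x-y\|\ge|t|\text{ for all }y\in\partial V\}$$
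are therefore compact and open in $V$, with union $V$. By dimension, $V$ meets $gV^{-1}$ for every $g$, so $G=VV$. Put $E_t=V_tV_t$. ∎

Let $N\models T$ have value group $\Gamma$. Give the Puiseux field $\bigcup_mN((\tau^{1/m}))$ the composite of the $\tau$-adic valuation with the valuation of $N$. This valuation is henselian. Let $F$ be the henselization of $\bigcup_mN(\tau^{1/m})$ inside the Puiseux field.

The field $F$ has the same residue field as $N$, and its value group is the lexicographic product $\mathbb Q\times\Gamma$. So $N\prec F$ by (V2). Automorphisms of $N$ act on $F$ coefficientwise. A henselization embeds uniquely into any henselian extension, so each element of $F$ is definable over $N\cup\{\tau^{1/m}\}$ for some $m$.

**Lemma 3.2.** *The type of $\tau$ over $N$ is determined by the conditions $0<|x|<|\epsilon|$ for all $\epsilon\in N^\times$, and "$x$ is an $m$-th power" for all $m$.*

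*Proof.* Let $u\in N'\succ N$ satisfy these conditions. By König's lemma it has a compatible system of roots $u^{1/m}$ in $N'$. A polynomial over $N$ evaluated at $u^{1/m}$ is dominated by its lowest term. So $\tau^{1/m}\mapsto u^{1/m}$ is an embedding of valued fields over $N$. It extends to the henselization $F$, and the extension is elementary by (V2). ∎

**Corollary 3.3.**

*(a) For each formula $\varphi(x,y)$ there is $m\ge1$ such that, in every model of $T$ and for every $y$, the truth value of $\varphi(t^m,y)$ is constant for all sufficiently small $t\ne0$.*

*(b) Let $(X_t)_{t\ne0}$ be a definable family of nonempty sets in $\mathbb Q_p$. There is a controlled map $\gamma$ on a punctured ball around $0$ such that, for some $m\ge 1$, we have $\gamma(t)\in X_{t^m}$ for all $t$ in that ball.*

*Proof.* (a) Fix $N\models T$ and $y$ in $N$. Either $\varphi(x,y)$ or its negation follows from finitely many of the conditions in Lemma 3.2. So some $m$ works for this $y$, and so does each multiple of $m$. By compactness, one $m$ works for all $N$ and $y$.

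(b) Consider such a family in any $N\models T$. Choose a point of $X_\tau(F)$ and write it as $\gamma_0(\tau^{1/j})$, with $\gamma_0$ definable over $N$. The element $\tau^{1/j}$ satisfies the conditions of Lemma 3.2, so finitely many of them imply $\gamma_0(x)\in X_{x^j}$. Hence, for some $k$, we have $\gamma_0(t^k)\in X_{t^{jk}}$ for all small $t\neq 0$. By compactness, finitely many formulas for $\gamma(t)=\gamma_0(t^k)$ suffice for all models and parameters. ∎

We also use the classical Puiseux theorem for a definable function $x$ on a punctured ball around $0$ in $\mathbb Q_p$: *for some $e\ge1$, the function $x(t^e)$ is a convergent Laurent series near $0$.* Indeed, $x$ is algebraic. By Newton–Puiseux, for suitable $e$ the value $x(t^e)$ agrees at each small $t$ with one of finitely many convergent series over a finite extension. A finite truncation decides which one, so by (a) it is always the same series once $e$ is replaced by a multiple. This series takes values in $\mathbb Q_p$, so its coefficients lie in $\mathbb Q_p$.

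## 4. Two results in dimension one

**Proposition 4.1.** *A noncompact abelian definable group $A$ has a controlled noncompact subgroup of dimension one.*

*Proof.* **The subgroup.** Apply Corollary 3.3(b) to $X_t=A\setminus E_t$. This gives a controlled curve $\gamma(t)$ that leaves every compact set as $t\to0$. Let $I$ be its image, and let $U$ range over a controlled neighbourhood basis at $0$. Consider the condition
$$x+\gamma(t)\in I+U.\tag{$*$}$$
Keep $I$ fixed and replace $\gamma(t)$ by $\gamma(t^m)$, with $m$ from Corollary 3.3(a). Now, for each $x$ and $U$, the truth value of $(*)$ is constant for small $t$. Put
$$W=\{x\in A:\text{ for every }U,\ (*)\text{ holds for all small }t\},\qquad P=\{g\in A:g+W=W\}.$$
Then $P$ is a controlled subgroup, and $P\subseteq W$ because $0\in W$.

**Its dimension.** The set $W\times\{0\}$ lies in the frontier of $\{(y-\gamma(t),t):y\in I,\ t\in\operatorname{dom}\gamma\}\subseteq A\times\mathbb Q_p$. The latter set has dimension at most $2$. So $\dim P\le\dim W\le1$.

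**It contains every limit $g=\lim(\gamma(s_i)-\gamma(t_i))$ with $s_i,t_i\to0$.** Let $x\in W$. Given $U$, choose $U'$ with $U'+U'\subseteq U$. For large $i$,
$$x+g+\gamma(t_i)\in x+\gamma(s_i)+U'\subseteq I+U.$$
Since the truth value of $(*)$ is eventually constant, $x+g\in W$. Exchanging $s_i$ and $t_i$ gives $x-g\in W$. So $g\in P$.

**It is not compact.** Nothing in this step needs to be controlled. By (F3) and (F2) there are a cocompact definable subgroup $H\le A$ and a definable homomorphism
$$f:H\to\mathbb Q_p^{\,r}\times(\mathbb Q_p^\times)^{r'}$$
with finite kernel and finite-index image. By (F1), $f$ is proper. Write $A=H+E$ with $E$ compact and definable. Choose a definable function $h$ with $h(t)\in H$ and $\gamma(t)-h(t)\in E$.

For suitable $e$, the coordinates of $f(h(t^e))=(x(t),y(t))$ are convergent Laurent series. This curve leaves every compact set, so one of two cases occurs. In each case we define $s$ from $t$ and a parameter $u\in\mathbb Q_p^\times$, and let $t\to0$.

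* The vector $x(t)$ has a pole, with leading term $wt^{-k}$, where $w\ne0$ and $k\ge1$. Put $s=t(1+ut^k)$. Then $x(s)-x(t)\to-kuw$ and $y_j(s)/y_j(t)\to1$.
* The vector $x(t)$ has no pole, and the orders $n_j$ of the series $y_j$ are not all zero. Put $s=ut$. Then $x(s)-x(t)\to0$ and $y_j(s)/y_j(t)\to u^{n_j}$.

In both cases $f(h(s^e)-h(t^e))$ tends to a point $z_u$, and the set of all $z_u$ is not relatively compact. Since $f$ is proper and $E$ is compact, $\gamma(s^e)-\gamma(t^e)$ converges along some sequence to a point of $f^{-1}(z_u)+E-E$. That point lies in $P$. Hence $f(H\cap(P+E-E))$ contains every $z_u$, and $P$ cannot be compact. In particular, $P$ is infinite, so $\dim P=1$. ∎

**Proposition 4.2.** *Let a noncompact one-dimensional definable group $P$ act freely and definably on $X\subseteq\mathbb Q_p^n$. There is a controlled map $X\to\mathbb Q_p^k$, for some $k$, whose fibres are exactly the orbits.*

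*Proof.* **Step 1: limit points.** Let $Y=Px$ be an orbit. Let $\phi_i(g)$ be the $i$-th coordinate of $gx$, and put $Y_i=\phi_i(P)$. Using the exhaustion of $P$, and taking closures in $\mathbb P^1(\mathbb Q_p)$, define
$$Z_i=\bigcap_t\overline{\phi_i(P\setminus E_t)},\qquad Z(Y)=Z_1\cup\dots\cup Z_n.$$
These sets do not depend on the choice of $x\in Y$. We claim:

1. Each coordinate projection $Y\to Y_i$ has only finitely many infinite fibres.
2. $Z(Y)$ is finite.
3. Some point of $Z(Y)$ is an accumulation point of some $Y_i$.

Claim 1 holds because $\dim Y=1$.

For claim 2, take finitely many points of $Z_i$ whose fibres under $\phi_i$ are finite. For small $t$ these fibres lie in $E_t$, so the points all lie in the frontier of $\phi_i(P\setminus E_t)$. These frontiers are finite, of size bounded independently of $t$. Together with claim 1, this shows that $Z_i$ is finite.

For claim 3, take distinct $g_j\in P$ leaving every compact set, such that $g_jx$ converges in $\mathbb P^1(\mathbb Q_p)^n$. The points $g_jx$ are distinct, so some coordinate takes infinitely many values. Its limit is the required point.

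By Lemma 3.1 and (V1), the hypotheses of the proposition and claims 1–3 are first order, independently of $p$. So the hypotheses imply the claims in every model of $T$.

**Step 2: reduction to coding one orbit.** By compactness, it suffices to find a definable map with the required fibres when the data are defined in an arbitrary $N_0\models T$. Let $N\succ N_0$ be a monster model. We will find, for each orbit $Y$ in $N$, a countable tuple $c$ from $N$ such that
$$\sigma Y=Y\iff\sigma c=c\qquad\text{for all }\sigma\in\operatorname{Aut}(N/N_0).\tag{$**$}$$
This suffices by the usual argument for eliminating imaginaries. Each element of $X/P$ is then interdefinable over $N_0$ with a finite tuple from $N$. By saturation, finitely many $N_0$-definable partial injections cover $X/P$. Making their domains disjoint and tagging their values combines them into one injection.

**Step 3: the code.** Put $\ell_z(x)=x-z$ for $z\ne\infty$, and $\ell_\infty(x)=1/x$. By claim 3, some set $\Delta=\ell_z(Y_i)$ with $z\in Z(Y)$ accumulates at $0$. Apply Corollary 3.3(a) to the formula $\lambda x\in\Delta$ to get an exponent $m$.

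The group $\mathbb Q_p^\times/(\mathbb Q_p^\times)^m$ has order at most $m^3$ for every $p$. So $N^\times/(N^\times)^m$ is finite and has representatives in $N_0$. For one representative $\lambda\in N_0^\times$, we have $\lambda t^m\in\Delta$ for arbitrarily small $t$, hence for all small $t\neq 0$. Taking $t=\tau^{1/m}$ in $F\succ N$ gives $\lambda\tau\in\Delta(F)$.

With this $i$ and $\lambda$ fixed, put
$$\Omega(Y)=\{y\in Y(F):\ \ell_z(y_i)=\lambda\tau\text{ for some }z\in Z(Y)\}.$$
We have just shown that this set is nonempty. It is also finite. Indeed, by claim 2 there are finitely many possible values of $y_i$, and none lies in $N$. By claim 1, all infinite fibres lie over points of $N$.

Let $\sigma\in\operatorname{Aut}(N/N_0)$ act on $F$ coefficientwise. It fixes $\lambda\tau$, so $\sigma\Omega(Y)=\Omega(\sigma Y)$. Distinct orbits are disjoint, so $\sigma Y=Y$ if and only if $\sigma\Omega(Y)=\Omega(Y)$. This holds if and only if $\sigma$ fixes the polynomial
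$$\prod_{y\in\Omega(Y)}(\xi_0-y_1\xi_1-\dots-y_n\xi_n)\in F[\xi_0,\dots,\xi_n].$$
The coefficients of this polynomial are Puiseux series. Let $c$ list all the coefficients of these series. Then $(**)$ holds. ∎

## 5. Chains

A *chain* in $G$ is a sequence of definable subgroups $1=H_0\lhd H_1\lhd\dots\lhd H_r$ such that $\dim H_i=i$ and each $H_{i+1}/H_i$ is abelian and noncompact. Intersecting a chain with a definable finite-index subgroup of $H_r$ gives another chain.

**Lemma 5.1.** *Given a chain in $G$ ending at $H$, there is a controlled map on $G$ whose fibres are the cosets $gH$. Moreover, $H$ has dfg.*

*Proof.* Start with the identity map $f_0$. Suppose that the fibres of $f_i$ are the cosets $gH_i$. Then $f_i(H_{i+1})$ is a definable copy of the group $H_{i+1}/H_i$. By (F1) it is one-dimensional and noncompact. It acts freely on $f_i(G)$ by $f_i(h)\cdot f_i(g)=f_i(gh^{-1})$, and the orbits correspond to the cosets $gH_{i+1}$. Proposition 4.2 gives $f_{i+1}$. There are at most $\dim G$ steps, so the last map is controlled. By (F2), each $H_i$ has dfg. ∎

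**Lemma 5.2.** *A noncompact definably amenable group $G$ has a controlled noncompact abelian normal subgroup.*

*Proof.* Let $H$ be a normal dfg component, not assumed to be controlled. It is cocompact, hence infinite. Take $f$ into $\mathbf H(\mathbb Q_p)$ as in (F2), and let $\mathbf B$ be the last nontrivial term of the derived series of $\mathbf H$. Then $B=f^{-1}(\mathbf B(\mathbb Q_p))$ is an infinite dfg group. Its Lie algebra $\mathfrak b$ is the last nonzero term of the derived series of $\operatorname{Lie}(H)$, so it is abelian and $\operatorname{Ad}(G)$-invariant. Put
$$C=\{g\in G:\operatorname{Ad}(g)\text{ fixes }\mathfrak b\text{ pointwise}\},$$
and let $A$ be the centre of $C$. Then $A$ is abelian and normal in $G$. It is controlled, because $\operatorname{Ad}$ and the linear subspace $\mathfrak b$ are controlled.

For $c\in C$, the centralizer $C_B(c)$ is open in $B$, by the exponential map. So the definable set $\{bcb^{-1}:b\in B\}$ has dimension $0$, and $C_B(c)$ has finite index in $B$. Likewise, the homomorphism $B\to\mathrm{GL}(\mathfrak b)$ has zero differential, so its image is finite and its kernel $B\cap C$ has finite index. By (F2),
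$$B\cap A=(B\cap C)\cap\bigcap_{c\in C}C_B(c)$$
has finite index in the noncompact closed subgroup $B$. Hence $A$ is noncompact. ∎

**Proposition 5.3.** *A definably amenable group $G$ has a controlled chain whose last term is normal and cocompact.*

*Proof.* We use induction on $\dim G$. If $G$ is compact, take the trivial chain.

Otherwise, it suffices to find a controlled chain ending at a normal subgroup $B\ne1$. By Lemma 5.1, $G/B$ is then a controlled definable group. It is definably amenable and has smaller dimension. Pull back its chain and append it to the chain for $B$.

If $G$ is abelian, Proposition 4.1 provides $B$, and $G/B$ is again abelian. This proves the proposition for all abelian groups.

In general, take $A$ from Lemma 5.2. The abelian case gives a controlled chain, of positive length, ending at a cocompact subgroup $B'\le A$. By Lemma 5.1 and (F3), $B'$ is a dfg component of $A$. Its $G$-conjugates are cocompact in $A$. By Lemma 2.1, the controlled normal subgroup $B=\bigcap_{g\in G}gB'g^{-1}$ has finite index in $B'$. Intersect the chain with $B$. ∎

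## 6. Proof of the Theorem

We first work over the fields $\mathbb Q_p$.

### Definable amenability is uniformly definable

There is one formula $\psi(x;v)$ such that, whenever $G_a$ is definably amenable, some instance of $\psi$ defines the last term $H'$ of a chain given by Proposition 5.3. By Lemma 5.1 and (F3), $H'$ is a dfg component.

For any $a$, let $\mathcal K_a$ be the family of those instances of $\psi$ that are normal cocompact subgroups of $G_a$ and are solvable of derived length at most $n$. By Lemma 3.1, this is a first-order condition on $(a,v)$, independent of $p$.

If $G_a$ is definably amenable, then $H'\in\mathcal K_a$. Conversely, if $\mathcal K_a\ne\emptyset$, the locally compact group $G_a$ is solvable-by-compact, hence amenable. Definable sets are Borel, so $G_a$ is definably amenable. Thus *in any family of groups, definable amenability is expressed by a formula independent of $p$.*

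### Parts (C) and (D)

Let $\delta_H(x;a)$ define $H_a=\bigcap\mathcal K_a$, and suppose that $G_a$ is definably amenable. Then $H_a$ is normal, and it has finite index in $H'$ by Lemma 2.1. So it is a normal dfg component, which proves (C).

Intersecting the chain for $H'$ with $H_a$ gives a controlled chain ending at $H_a$. Lemma 5.1 gives a controlled map $\rho$ whose fibres are the cosets of $H_a$. With the multiplication $\rho(g)\rho(g')=\rho(gg')$, its image is a compact definable group. Since $\rho$ is controlled, it is an instance of one formula. This proves the first assertion of (D).

For subgroups of $\mathrm{GL}_m$ we use Chevalley's stabilizer construction. Let $J$ be the space of polynomials of degree at most $d$ in the matrix entries that vanish on $H_a$. By (V1) and compactness, we can fix $d$, independent of $p$ and $a$, so that the zero set of $J$ has dimension $\dim H_a$.

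Let $G_a$ act on polynomials by $(gq)(x)=q(g^{-1}x)$, and let $K$ be the stabilizer of $J$. It contains $H_a$. It is normal, because $J$ is invariant under conjugation by $G_a$. For $k\in K$ and $q\in J$ we have $q(k)=(k^{-1}q)(1)=0$, so $\dim K=\dim H_a$. Thus $H_a$ is open and cocompact in $K$, hence of finite index, and $K$ is a normal dfg component.

Send $g$ to the reduced row echelon matrix of the space $gJ$, padded with zero rows. This map is uniformly defined over $a$, and its fibres are the cosets of $K$. This completes (D).

### Parts (A) and (B)

Write $G=G_a$ and $D=D(G)$, with Lie algebras $\mathfrak g$ and $\mathfrak d$. We claim that
$$D=\ker\bigl(\operatorname{Ad}:G\to\mathrm{GL}(\mathfrak g/\mathfrak d)\bigr).\tag{$\dagger$}$$
By (F4), the Lie algebra $\mathfrak g/\mathfrak d$ of $S=G/D$ is semisimple, so its centre is zero. The kernel of the adjoint representation of $S$ therefore has dimension $0$ and is finite. So the right side of $(\dagger)$ contains $D$ with finite index. It is thus a definable normal definably amenable subgroup, and it equals $D$.

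Since $\operatorname{Ad}$ and the linear subspace $\mathfrak d$ are controlled, $(\dagger)$ shows that $D$ is controlled. Hence $D(G_a)$ is always an instance of one formula $\chi(x;v)$. Let $\delta_D(x;a)$ say:

> $x$ belongs to an instance of $\chi$ that is a normal definably amenable subgroup of $G_a$.

This is a formula independent of $p$, by the uniform definability of definable amenability. It defines $D(G_a)$, which proves (A).

For (B), let $b$ specify a chart as in Lemma 3.1(a). It gives coordinates on $\mathfrak g$. Both $\operatorname{Ad}$ and the tangent space $\mathfrak d$ of $\delta_D(\mathbb Q_p;a)$ are uniformly defined over $(a,b)$. The standard basis vectors in the non-pivot positions of the echelon form of $\mathfrak d$ give a basis of $\mathfrak g/\mathfrak d$.

Let $\pi_{a,b}(g)\in\mathrm{GL}_n$ be the matrix of $\operatorname{Ad}(g)$ in this basis, padded with an identity block. By $(\dagger)$, the kernel of $\pi_{a,b}$ is $D$. So its image is definably isomorphic to the group $S$ of (F4).

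If $G\le\mathrm{GL}_m$, then $\mathfrak g$ is the tangent space at $1$ inside the space of matrices, and $\operatorname{Ad}$ is conjugation. The echelon basis of $\mathfrak g$ replaces the chart, so no $b$ is needed. This proves (B).

### Arbitrary $p$-adically closed fields

Fix $p$ and $M\equiv\mathbb Q_p$. By (F5), the assertions (C) and (D) about our formulas are first-order sentences. Assertion (A) is a set of sentences. One says that $\delta_D$ defines a normal definably amenable subgroup. For each formula, another says that every instance which is such a subgroup is contained in it. All these sentences hold in $\mathbb Q_p$, hence in $M$.

For (B), charts over $M$ are understood to be of class $C^k$, for any fixed $k\ge 3$. It is first order that the translates of the chart $b$ form an atlas in which the group operations are $C^k$. It is also first order that $\pi_{a,b}$ is a homomorphism with kernel defined by $\delta_D$. So a suitable $b$ exists in $M$, and the parameter-free linear version transfers in the same way. The image is definably isomorphic to $G_a/D(G_a)$, which has the required form by (F4). ∎

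## References

[AGJ] P. Andújar Guerrero and W. Johnson, *Around definable types in $p$-adically closed fields*, arXiv:2208.05815.

[CDL] P. Cubides Kovacsics, L. Darnière and E. Leenknegt, *Topological cell decomposition and dimension theory in P-minimal fields*, arXiv:1508.07536.

[CDLM] R. Cluckers, J. Derakhshan, E. Leenknegt and A. Macintyre, *Uniformly defining valuation rings in Henselian valued fields with finite or pseudo-finite residue fields*, Ann. Pure Appl. Logic 164 (2013).

[J] W. Johnson, *A note on fsg groups in $p$-adically closed fields*, Math. Log. Q. 69 (2023).

[JY1] W. Johnson and N. Yao, *On non-compact $p$-adic definable groups*, arXiv:2103.12427.

[JY2] W. Johnson and N. Yao, *Abelian groups definable in $p$-adically closed fields*, arXiv:2206.14364.

[P] A. Pillay, *On fields definable in $\mathbb Q_p$*, Arch. Math. Logic 29 (1989).

[PS] Y. Peterzil and C. Steinhorn, *Definable compactness and definable subgroups of o-minimal groups*, J. London Math. Soc. 59 (1999).

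[PY] A. Pillay and N. Yao, *On groups with definable $f$-generics definable in $p$-adically closed fields*, arXiv:1911.01833.

[PYZ] A. Pillay, N. Yao and Z. Zhang, *On groups definable in $p$-adically closed fields*, arXiv:2601.20565.

[SvdD] P. Scowcroft and L. van den Dries, *On the structure of semialgebraic sets over $p$-adic fields*, J. Symbolic Logic 53 (1988).

[vdD1] L. van den Dries, *Algebraic theories with definable Skolem functions*, J. Symbolic Logic 49 (1984).

[vdD2] L. van den Dries, *Dimension of definable sets, algebraic boundedness and Henselian fields*, Ann. Pure Appl. Logic 45 (1989).

[vdD3] L. van den Dries, *Lectures on the model theory of valued fields*, in Lecture Notes in Math. 2111, Springer, 2014.

[YZ] N. Yao and Z. Zhang, *Newelski's conjecture for o-minimal and $p$-adic groups*, arXiv:2602.01810.

[Z] Z. Zhang, *On the uniformity of definably amenable radicals and dfg-fsg decompositions in $p$-adically closed fields*, arXiv:2611.29554.
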